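\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ant}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title[Antichain polynomials need not be unimodal]
{Antichain polynomials of products of chains need not be unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the antichain polynomial of a product of chains can have
arbitrarily many peaks. For every \(M\) and all large \(n\), there is a
\(k=O(\sqrt n)\) such that the antichain polynomial of \([k]\times[2]^n\) has
\(M\) peaks, separated by valleys that are lower by a factor
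\(\exp(\Omega(2^n/n))\). Log-concavity fails already for three chains. It
fails for \([8]\times[8]\times[13]\) and for asymptotically at least half of
all boxes, and two conjectures of Li, Liu, and Wang on hexagonal systems fail
with it. Toward the classification asked for by Jiang, we show that a box with
a real-rooted antichain polynomial has a side of bounded length, and that the
bound is not \(2\). The main tool is an entropy inequality along a random
maximal chain.
\end{abstract}

\maketitle

\section{Introduction}

Let \([k]\) be the chain \(1<\cdots<k\). For a finite poset \(P\), let
\(N_s=N_s(P)\) be the number of its \(s\)-element antichains, and put
\[
 \Ant_P(x)=\sum_sN_sx^s .
\]
We call \([a]\times[b]\times[c]\) a \emph{box} and write \(\Ant_{a,b,c}\) for
its antichain polynomial. For these polynomials real-rootedness implies
log-concavity, which implies unimodality.

Ding and Dong conjectured that \(\Ant_{2,b,c}\) is real-rooted, and that
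\(\Ant_P\) is log-concave for every connected Peck poset
\cite[Conjectures~4.3 and~C]{DingDong}. Their evidence came from boxes and
other products of a chain with a minuscule poset. Jiang \cite{Jiang} proved
the first conjecture and asked which boxes with all sides at least \(3\) have
real-rooted antichain polynomials. Other proofs of that conjecture appear in
\cite{CDT,DingDing}. Chen, Dong, and Tang \cite{CDT} refuted the second
conjecture by constructing Peck posets for the purpose. To our knowledge,
log-concavity and unimodality have remained open for products of chains. We
show that both fail.

\begin{theorem}\label{thm:peaks}
For every \(M\ge2\) there are \(\delta,C>0\) with the following property. For
every sufficiently large \(n\) there are a positive integer \(k\le C\sqrt n\)
and integers \(s_1<t_1<s_2<\cdots<t_{M-1}<s_M\) such that the antichain
numbers of \([k]\times[2]^n\) satisfy
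\[
 N_{s_i}\ge\exp(\delta2^n/n)\,N_{t_j}>0\qquad\text{for all }i,j.
\]
\end{theorem}

Three chains suffice to destroy log-concavity. All logarithms are natural.

\begin{theorem}\label{thm:lc}
The polynomial \(\Ant_{8,8,13}\) is not log-concave, and neither is
\(\Ant_{5,n,n+2}\) for large \(n\). The same holds for \(\Ant_{a,b,c}\)
whenever
\[
 a\le b\le c,\qquad c\ge a+b-3,\qquad ab>20(c+3)\log(c+3).
\]
In particular, log-concavity fails for at least \((\frac12-o(1))L^3\) of the
triples \((a,b,c)\in[L]^3\).
\end{theorem}

The same method shows that the Clar covering (Zhang--Zhang) polynomial of the
hexagonal flake \(O(9,9,15)\) is not log-concave. This disproves
Conjectures~4.3 and~4.4 of Li, Liu, and Wang \cite{LLW}.

Our last theorem addresses Jiang's question.

\begin{theorem}\label{thm:roots}
Let \(a\le b\le c\).
\begin{enumerate}
\item[(a)] If \(c\le a+b-3\), then \(\Ant_{a,b,c}\) is not real-rooted.
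\item[(b)] There is an absolute constant \(a_0\) such that \(\Ant_{a,b,c}\) is
not real-rooted when \(a\ge a_0\).
\item[(c)] The polynomial \(\Ant_{3,3,c}\) is real-rooted for all large \(c\).
\end{enumerate}
\end{theorem}

The smallest case of (a) is the example \([3]^3\) of \cite{DingDong}. By (b)
and Jiang's theorem, the number of real-rooted boxes with sides at most \(L\)
has order exactly \(L^2\). By (c), a side of length at most \(2\) is not
necessary for real-rootedness. We do not obtain a complete classification.
Part (b) uses the tabulated numbers of intervals in the weak order \cite{OEIS},
which enter no other proof.

The peaks in Theorem~\ref{thm:peaks} come from different ways of sharing the
\(k\) elements of the long chain among the ranks of \([2]^n\). We choose \(k\)
so that several allocations give nearly equal entropies but different typical
sizes. The main task is to show that antichains of intermediate size are rare.
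For this we use Shearer's inequality rank by rank, an idea from Kahn's work on
Dedekind's problem \cite{Kahn}. We then use expansion to pass from local to
global structure, in the spirit of Engbers and Galvin \cite{EG}. For antichains
of a given size in \([2]^n\) itself, see Jenssen, Malekshahian, and Park
\cite{JMP}. Theorems~\ref{thm:lc} and~\ref{thm:roots}(a) come from the top
coefficients, and the remaining assertions from two scaling limits.

\section{Entropy along a maximal chain}

Let \(B_n\) be the lattice of subsets of an \(n\)-set, and put
\(W_r=\binom nr\). We identify \([k]\times[2]^n\) with
\([k]\times B_n^{\mathrm{op}}\). Its order ideals are the sets
\(\{(i,v):i\le f(v)\}\), where \(f:B_n\to\{0,\ldots,k\}\) is order-preserving.
Given \(f\), put
\[
 h(v)=\max\{f(u):u\subsetneq v\},\qquad h(\varnothing)=0 .
\]
The antichain of maximal elements of the ideal has size
\[
 |f|=\#\{v:f(v)>h(v)\}.
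\]
Thus \(N_s\) counts the maps \(f\) with \(|f|=s\).

A \emph{profile} is a vector \(m=(m_0,\ldots,m_n)\) of nonnegative integers
with sum \(k\). Define
\[
 F(m)=\sum_rW_r\log(1+m_r),\qquad G(m)=\sum_rW_r\frac{m_r}{1+m_r}.
\]

\begin{lemma}\label{lem:lower}
For every profile \(m\) there is an \(s\) with \(|s-G(m)|\le2^{n/2}\) and
\(\log N_s\ge F(m)-O(n)\).
\end{lemma}

\begin{proof}
Cut \([k]\) into consecutive blocks of sizes \(m_0,\ldots,m_n\). For each
\(v\in B_n\), choose either nothing or one element \((i,v)\) with \(i\) in block
\(|v|\). This gives \(e^{F(m)}\) antichains. The size of a uniformly random one
is a sum of \(2^n\) independent indicators, with mean \(G(m)\). By Chebyshev's
inequality it is within \(2^{n/2}\) of the mean with probability at least
\(3/4\). Take the most frequent size in this range.
\end{proof}

For the upper bound, let \(\cF\) be a nonempty set of order-preserving maps.
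Choose \(f\in\cF\) uniformly, and independently choose a uniform maximal chain
\(v_0\subset\cdots\subset v_n\) of \(B_n\). With the convention
\(h(v_{n+1})=k\), put
\begin{equation}\label{eq:XY}
 X_r=h(v_{r+1})-h(v_r),\qquad Y_r=f(v_r)-h(v_r)\qquad(0\le r\le n).
\end{equation}
Then \(X=(X_0,\ldots,X_n)\) is a random profile, and \(0\le Y_r\le X_r\).
Writing \(H\) for Shannon entropy, set
\[
 K_r=\EE\log(1+X_r)-H(Y_r\mid X_r)\ge0,\qquad K=\sum_rW_rK_r .
\]

\begin{proposition}[Chain inequality]\label{prop:entropy}
We have
\begin{gather}
 \log|\cF|\le\EE F(X)-K+\sum_{r=0}^n\frac{W_r}{r+1}H(X_r),\label{eq:entropy}\\
 \bigl|\EE|f|-\EE G(X)\bigr|\le\sqrt{2^{n-1}K}.\label{eq:pinsker}
\end{gather}
\end{proposition}

\begin{proof}
Let \(f_r\) be the restriction of \(f\) to rank \(r\), and let
\(Z_r=(f_0,\ldots,f_{r-1})\). Then \(\log|\cF|=\sum_rH(f_r\mid Z_r)\), and
\(Z_r\) determines \(h\) on rank \(r\).

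Let \(r<n\). Each \(r\)-set is covered by \(n-r\) sets, so Shearer's inequality
\cite{CGFS} gives
\[
 H(f_r\mid Z_r)\le\frac1{n-r}\sum_{|v|=r+1}
 H\bigl((f(u))_{u\lessdot v}\mid Z_r\bigr).
\]
The term indexed by \(v\) is at most
\begin{multline*}
 H(h(v)\mid Z_r)+\sum_{u\lessdot v}H(f(u)\mid h(v),Z_r)\\
 \le\sum_{u\lessdot v}\left(\frac{H(h(v)-h(u))}{r+1}
 +H\bigl(f(u)-h(u)\mid h(v)-h(u)\bigr)\right).
\end{multline*}
The pair \((v_r,v_{r+1})\) is uniform on the \((n-r)W_r\) pairs
\(u\lessdot v\). The averages of the last two entropies over these pairs are
therefore \(H(X_r\mid v_r,v_{r+1})\) and \(H(Y_r\mid X_r,v_r,v_{r+1})\).
Dropping the conditioning on the pair yields
\[
 H(f_r\mid Z_r)\le W_r\left(\frac{H(X_r)}{r+1}+H(Y_r\mid X_r)\right).
\]
This also holds for \(r=n\), since \(Z_n\) determines \(X_n\). Summing over
\(r\) proves \eqref{eq:entropy}.

Next, \(K_r\) is the relative entropy of the law of \((X_r,Y_r)\) with respect
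to the law obtained by resampling \(Y_r\) uniformly from \(\{0,\ldots,X_r\}\).
By Pinsker's inequality,
\[
 \left|\PP(Y_r>0)-\EE\frac{X_r}{1+X_r}\right|\le\sqrt{K_r/2}.
\]
Since \(\EE|f|=\sum_rW_r\PP(Y_r>0)\), the Cauchy--Schwarz inequality gives
\eqref{eq:pinsker}.
\end{proof}

We also need a standard expansion property of two ranks.

\begin{lemma}\label{lem:mixing}
Let \(0<p<q<n\), and let \(\phi\) and \(\psi\) be integer-valued functions on
ranks \(p\) and \(q\). If \(z\) is a most frequent value of \(\phi\), then
\[
 \PP(\phi(v_p)\ne z)\le\frac{2n}{q-p}\,\PP(\phi(v_p)\ne\psi(v_q)).
\]
\end{lemma}

\begin{proof}
Let \(U\) be the inclusion matrix from rank \(r\) to rank \(r+1\). Then
\(U^{\mathsf T}U\) is \((n-r)I\) plus the adjacency matrix of the Johnson graph,
whose two largest eigenvalues are \(r(n-r)\) and \(r(n-r)-n\)
\cite[Sec.~9.1]{BCN}. Hence averaging a function from rank \(r\) to rank
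\(r+1\) multiplies its variance by at most
\(\frac{r(n-r-1)}{(r+1)(n-r)}\le\frac r{r+1}\). Averaging from rank \(p\) to
rank \(q\) therefore multiplies the variance by at most \(p/q\).

Let \(v_p'\) be a conditionally independent copy of \(v_p\) given \(v_q\), and
put \(\pi_y=\PP(\phi(v_p)=y)\). The variance bound for the indicator of
\(\{\phi=y\}\) says that
\[
 \PP(\phi(v_p)=\phi(v_p')=y)\le\pi_y^2+\tfrac pq\,\pi_y(1-\pi_y).
\]
Summing over \(y\) gives
\[
 \PP(\phi(v_p)\ne\phi(v_p'))\ge\Bigl(1-\frac pq\Bigr)\Bigl(1-\sum_y\pi_y^2\Bigr)
 \ge\frac{q-p}n(1-\pi_z).
\]
The left side is at most \(2\PP(\phi(v_p)\ne\psi(v_q))\).
\end{proof}

\section{Competing profiles and many peaks}

Fix \(M\ge2\) and let \(n\to\infty\). Implied constants in this section depend
only on \(M\). Put
\[
 W=\binom n{\lfloor n/2\rfloor},\qquad
 \Delta=\frac W{\sqrt n}=\Theta(2^n/n),\qquad
 \gamma_j=\log\Bigl(1+\frac1j\Bigr).
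\]
By Stirling's formula,
\begin{equation}\label{eq:stirling}
 W_r=We^{-2(r-n/2)^2/n}\bigl(1+O(1/n)\bigr)
 \qquad\text{for }r=n/2+O(\sqrt n).
\end{equation}

A \emph{slot} is a pair \((r,j)\) with \(0\le r\le n\) and \(j\ge1\), and its
\emph{value} is \(\nu(r,j)=\gamma_jW_r\). A profile \(m\) \emph{occupies} the
\(k\) slots with \(j\le m_r\). Each occupied slot contributes \(\nu(r,j)\) to
\(F(m)\) and \(W_r/(j(j+1))\) to \(G(m)\). We first arrange a near tie among
slots with \(j=1,\ldots,M\).

Fix a compact interval \(J\subset(\gamma_{M+1},\gamma_M)\) of positive length,
and define \(\alpha_j(\theta)=\sqrt{\frac12\log(\gamma_j/\theta)}\) for
\(0<\theta<\gamma_j\).

\begin{lemma}\label{lem:tie}
There are \(\theta\in J\) and integers \(r_1,\ldots,r_M\), all depending on
\(n\), such that \(r_j=n/2-\alpha_j(\theta)\sqrt n+o(1)\) for each \(j\).
\end{lemma}

\begin{proof}
Let \(g=\sum_{j\le M}z_j\alpha_j\) with integers \(z_j\) not all zero, and let
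\(l\) be the largest index with \(z_l\ne0\). The function \(g\) is analytic on
\((0,\gamma_l)\), and \(g'\) is unbounded near \(\gamma_l\). Thus \(g\) is not
constant, and \(g'\) has finitely many zeros in \(J\). For uniform
\(\theta\in J\), the variable \(g(\theta)\) therefore has a density, and
\(\EE e^{2\pi i\sqrt n\,g(\theta)}\to0\) by the Riemann--Lebesgue lemma. By
Weyl's criterion, the vector \((n/2-\alpha_j(\theta)\sqrt n)_{j\le M}\) becomes
uniformly distributed modulo \(1\). It therefore visits any given neighborhood
of \(0\) for all large \(n\).
\end{proof}

Fix these choices and put \(\mu=\theta W\). Consecutive members of the list
\begin{equation}\label{eq:ranks}
 r_1<\cdots<r_M<n-r_M<\cdots<n-r_1
\end{equation}
are \(\Theta(\sqrt n)\) apart. In each of the \(2M-1\) gaps, let the
\emph{window} \([p,q]\) be the set of ranks in the middle third.

Call the \(2M\) slots \((r_j,j)\) and \((n-r_j,j)\) \emph{critical}. Call
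\((r,j)\) \emph{inner} if \(j\le M\) and \(r_j<r<n-r_j\), and call all other
slots \emph{outer}. There is a constant \(\kappa>0\) such that, for large \(n\):
\begin{enumerate}
\item[(S1)] critical slots have value \(\mu+o(\Delta)\);
\item[(S2)] inner slots have value at least \(\mu+\kappa\Delta\), and outer slots
have value at most \(\mu-\kappa\Delta\);
\item[(S3)] if \(r\) lies in a window, then \(|\nu(r,j)-\mu|\ge\kappa W\) for all
\(j\).
\end{enumerate}
For \(j>M\), these follow from \(\gamma_{M+1}<\min J\). For \(j\le M\), (S1) and
(S3) follow from \eqref{eq:stirling}. Then (S2) follows from (S1), the
unimodality of \(W_r\), and the estimate
\(W_{r+1}/W_r=1+\Theta(n^{-1/2})\) at \(r=r_j-1\) and \(r=r_j\).

Now let \(k\) be one more than the number of inner slots, so that
\(k=O(\sqrt n)\). Let \(m_r^*\) be the number of inner slots of rank \(r\). At
the ranks \(r_j\) and \(n-r_j\) we have \(m^*_r=j-1\). Hence there are exactly
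\(2M\) \emph{ground profiles}, each occupying all the inner slots and one
critical slot. On them \(G\) takes the values
\[
 G_j=G(m^*)+\frac{W_{r_j}}{j(j+1)}
 =G(m^*)+\frac{\mu+o(\Delta)}{j(j+1)\gamma_j}\qquad(1\le j\le M).
\]
Since \(j<j(j+1)\gamma_j<j+1\), we obtain
\begin{equation}\label{eq:gaps}
 G_j-G_{j+1}=\Omega(W)\qquad(1\le j<M).
\end{equation}

A slot is \emph{wrong} for \(m\) if it is inner and unoccupied, or outer and
occupied. Let \(\omega(m)\) be the number of wrong slots, and let \(D(m)\) be the
sum of \(|\nu-\mu|\) over them. Thus \(\omega(m)=0\) exactly for the ground
profiles. Put \(F^*=k\mu+\sum_{\text{inner}}(\nu-\mu)\). Since
\(F(m)=k\mu+\sum_{\text{occupied}}(\nu-\mu)\), we have, uniformly in \(m\),
\begin{equation}\label{eq:defect}
\begin{gathered}
 F(m)=F^*-D(m)+o(\Delta),\qquad D(m)\ge\kappa\Delta\,\omega(m),\\
 \sum_r|m_r-m_r^*|\le\omega(m)+2M .
\end{gathered}
\end{equation}

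\begin{proposition}[Intermediate sizes are rare]\label{prop:rare}
There is a constant \(C_1\) with the following property. Let \(\varepsilon>0\) be
sufficiently small, and let \(n\) be sufficiently large in terms of
\(\varepsilon\). If \(\log N_s\ge F^*-\varepsilon\Delta\), then
\(|s-G_j|\le C_1\sqrt\varepsilon\,W\) for some \(j\).
\end{proposition}

\begin{proof}
Give each map \(f\) a \emph{label} \((z_p)\) by recording, for every window
\([p,q]\), a most frequent value \(z_p\) of \(h\) on rank \(p\). There are at most
\((k+1)^{2M-1}\) labels. So there is a set \(\cF\) of maps, all with \(|f|=s\) and
all with the same label, such that
\[
 \log|\cF|\ge F^*-(\varepsilon+o(1))\Delta .
\]
Define \(X\) from \(\cF\) by \eqref{eq:XY}.

We first bound the last sum in \eqref{eq:entropy}. Comparison with the
distribution on \(\mathbb Z\) proportional to \(n^{-|y|}\) gives
\[
 H(X_r)\le(\log n)\,\EE|X_r-m_r^*|+\log\frac{n+1}{n-1}.
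\]
Also \(W_r/(r+1)=\binom{n+1}{r+1}/(n+1)\le2W/n\). By \eqref{eq:defect}, the sum is
at most
\[
 O\Bigl(\frac{W\log n}n\Bigr)\bigl(1+\EE\omega(X)\bigr)
 =o\bigl(\Delta+\EE D(X)\bigr).
\]
Thus \eqref{eq:entropy} and \eqref{eq:defect} give, for large \(n\),
\begin{equation}\label{eq:small}
 \EE D(X)+K\le2\varepsilon\Delta,\qquad \EE\omega(X)=O(\varepsilon).
\end{equation}
In particular, \(X\) is a ground profile with probability \(1-O(\varepsilon)\).

We next show that one ground profile carries nearly all of this probability.
Fix a window \([p,q]\) and put \(d=\sum_{p\le r<q}m_r^*\). If
\(h(v_q)-h(v_p)\ne d\), then \(X\) has a wrong slot in the window, and
\(D(X)\ge\kappa W\) by (S3). By \eqref{eq:small} and Markov's inequality, this
has probability \(O(\varepsilon/\sqrt n)\). For each \(f\in\cF\), apply
Lemma~\ref{lem:mixing} with \(\phi=h\) and \(\psi=h-d\), and then average over
\(f\). Since \(q-p=\Theta(\sqrt n)\), we get
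\[
 \PP(h(v_p)\ne z_p)=O(\varepsilon).
\]
Now \(h(v_p)=\sum_{r<p}X_r\). These \(2M-1\) partial sums distinguish the ground
profiles, because the windows separate the ranks \eqref{eq:ranks}. For small
\(\varepsilon\) there is therefore a ground profile \(m^\circ\) with
\(\PP(X\ne m^\circ)=O(\varepsilon)\).

By \eqref{eq:defect}, \(|G(X)-G(m^\circ)|=O(W)(1+\omega(X))\). Hence
\[
 |\EE G(X)-G(m^\circ)|
 \le O(W)\bigl(\PP(X\ne m^\circ)+\EE\omega(X)\bigr)=O(\varepsilon W).
\]
Finally \(\EE|f|=s\) and \(2^n\Delta=O(W^2)\), so \eqref{eq:pinsker} and
\eqref{eq:small} give \(|s-\EE G(X)|=O(\sqrt\varepsilon\,W)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
By \eqref{eq:gaps}, we can fix \(\varepsilon\) so small that
Proposition~\ref{prop:rare} applies and
\(G_j-G_{j+1}>3C_1\sqrt\varepsilon\,W\) for all \(j\). At each of the \(M-1\)
integers \(t=\lfloor(G_j+G_{j+1})/2\rfloor\), we then have
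\(\log N_t<F^*-\varepsilon\Delta\). Lemma~\ref{lem:lower}, applied to the ground
profiles, gives for each \(j\) an integer \(s=G_j+o(W)\) with
\(\log N_s\ge F^*-o(\Delta)\). The two sets of integers alternate, and
\(\Delta=\Theta(2^n/n)\). Each \(N_t\) is positive because a larger antichain
exists.
\end{proof}

\section{The top coefficients of a box}

In this section \(a\le b\le c\le a+b-3\). Put
\[
 \sigma_1=\frac{b+c-a}2\ \ge\ \sigma_2=\frac{a+c-b}2\ \ge\
 \sigma_3=\frac{a+b-c}2\ \ge\ \frac32,
\]
\[
 \lambda=\sum_i\sigma_i,\qquad \rho=\sum_{i<j}\sigma_i\sigma_j,\qquad
 \chi=\sum_i\sigma_i^2\ge\rho .
\]
We use coordinates \(x_1,x_2,x_3\) starting from \(0\), and write \(R_t\) for the
level \(x_1+x_2+x_3=(a+b+c-3)/2+t\). We distinguish the \emph{odd} and
\emph{even} cases by the parity of \(a+b+c\). The largest levels are \(R_0\) in
the odd case and \(R_{\pm1/2}\) in the even case. Their size \(w\) is the width
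of the box \cite{Engel}.

For \(|t|\le\sigma_3-\frac12\), the level \(R_t\) is a possibly degenerate lattice
hexagon with \(\rho+\frac14-t^2\) points. Its side in the face \(x_i=0\) has
\(\sigma_i+\frac12-t\) points, and the opposite side has \(\sigma_i+\frac12+t\)
points. This range of \(t\) includes the largest levels and their neighbors.

A \emph{segment} is a nonempty set of consecutive points of a side. To
\emph{slide} a segment of \(\ell\ge2\) points in a face \(x_i=0\), replace it by
the \(\ell-1\) joins of its consecutive pairs. On the other three sides, use
meets. A \emph{move} on \(R_t\) is a slide or the deletion of one point, and its
\emph{support} is the set of points removed. Every move gives an antichain of
size \(|R_t|-1\). The number of moves is
\begin{equation}\label{eq:moves}
 u_t=|R_t|+\sum_{i=1}^3\left(\binom{\sigma_i+\frac12-t}2
 +\binom{\sigma_i+\frac12+t}2\right)=\rho+\chi+2t^2-\frac12 .
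\end{equation}

In the odd case, the antichains of size \(w-1\) were analyzed by Chen, Dong, and
Tang \cite[Secs.~2 and~3.1]{CDT}. We give a proof that covers both parities.

\begin{lemma}\label{lem:classify}
Every antichain \(\cA\) with \(|\cA|\ge w-1\) is a level or arises from a largest
level by one move.
\end{lemma}

\begin{proof}
Suppose first that \(\cA=S\cup T\) with \(S\subseteq R_t\),
\(T\subseteq R_{t-1}\), and \(t\in\{\frac12,1,\frac32\}\). We may assume that
\(S\) and \(T\) are nonempty. Since \(|R_{t-1}|=w\), the lower shadow satisfies
\(|\partial S|\le|S|+1\).

Let \(j\) be the coordinate sum on \(R_t\). In the slice \(x_1=i\), the cover
relations between the two levels form a path. Call the slice \emph{low} if both
ends lie in \(R_{t-1}\), that is, if \(j-i\ge c\). Call it \emph{high} if both lie
in \(R_t\), that is, if \(j-i<b\). Slices \(0\) and \(1\) are low, and slice
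\(a-1\) is high. An end in \(R_t\) has \(x_2=0\) or \(x_3=0\). We say that \(S\) or
\(T\) \emph{fills} a slice if it contains every point of its level in that slice.

Let \(S_i\) be the part of \(S\) in slice \(i\), and let \(\partial'S_i\) be its
shadow within that slice. With \(e_1=(1,0,0)\), put
\[
 \epsilon_i=|\partial'S_i|-|S_i|,\qquad
 \eta_i=|(S_{i+1}-e_1)\setminus\partial'S_i| .
\]
Then \(\sum_i(\epsilon_i+\eta_i)=|\partial S|-|S|\le1\). The number
\(\epsilon_i\) counts the runs of \(S_i\), minus the ends of the path that lie in
\(S_i\). It is \(-1\) if the slice is high and filled by \(S\), and is nonnegative
otherwise.

\emph{Case 1: \(S\) fills no high slice.} Let \(i\) be least with
\(S_i\ne\varnothing\). If \(i=0\), then \(\epsilon_0\ge1\). So \(S_0\) is one run
and all the other terms vanish. As slice \(1\) is low, \(S_1\) is empty, and then
so are all later \(S_l\). If \(i>0\), then \(\eta_{i-1}=|S_i|\ge1\). So \(S_i\) is
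one point, all the other terms vanish, and that point is an end, say
\((i,0,z)\). Then \(S_{i+1}\subseteq\{(i+1,0,z-1)\}\), and so on. Either way \(S\)
consists of consecutive points in a face \(x_l=0\), and \(\cA\) is a slide of
\(R_{t-1}\).

\emph{Case 2: \(T\) fills no low slice.} The dual count, starting from the high
slice \(a-1\), shows that the upper shadow of \(T\) is larger than \(T\). Hence
\(|\cA|\le|R_t|-1\), which forces \(t=\frac12\). This case is then dual to Case~1.

\emph{Case 3: \(S\) fills a high slice \(i\), and \(T\) fills a low slice
\(i'\).} Then \(i'<i\) and \(S_{i'}=\varnothing\). In slice \(l\), the set
\(\partial S\) has at least \(|S_l|\) points if \(l<i'\), at least \(|S_{l+1}|\) if
\(i'\le l<i\), and at least \(|S_l|-1\) if \(l\ge i\). Since \(|S_i|=j-i+1\),
\[
 |\partial S|-|S|\ge|S_i|-(a-i)=\sigma_1-\tfrac12+t\ge2,
\]
a contradiction.

Now let \(\cA\) be arbitrary. Products of chains have log-concave level sizes and
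the normalized matching property \cite{Engel}. Hence
\(|\partial S|\ge|S|\,|R_{t-1}|/|R_t|>|S|\) for every nonempty \(S\subseteq R_t\)
with \(t\ge1\). If the highest level \(R_t\) meeting an antichain has \(t\ge1\),
replacing that part by its shadow therefore gives a larger antichain. By this
fact, its dual, and the cases above, every antichain of size \(w\) is a level.
If the replacement applies to \(\cA\), it thus produces a largest level, and
\(\cA\subseteq R_t\cup R_{t-1}\) with \(t\le\frac32\). The dual situation is
symmetric. If neither replacement applies, \(\cA\) lies in the largest levels.
All these possibilities have been treated.
\end{proof}

\begin{proposition}\label{prop:top}
Put \(p=\rho+\chi+\frac32\) in the odd case and \(p=\rho+\chi\) in the even case.
Then
\[
 N_{w-1}\le pN_w,\qquad 2N_{w-2}\ge(p^2-10)N_w .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:classify}, in the odd case \(N_w=1\) and
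\(N_{w-1}\le u_0+2=p\). In the even case \(N_w=2\) and
\(N_{w-1}\le2u_{1/2}=2p\).

Fix a largest level \(R=R_t\). Let \(s_1,\ldots,s_6\ge2\) be the numbers of points
on its sides, in cyclic order, and put \(\tau=\frac14-t^2\). We construct four
families of antichains of size \(w-2\).
\begin{enumerate}
\item[(i)] Make two moves with disjoint supports.
\item[(ii)] Take a point of \(R_{t\pm1}\) that is comparable with three points of
\(R\), and substitute it for them.
\item[(iii)] Slide a segment, and then slide at least two consecutive new points
once more in the same direction.
\item[(iv)] Slide a segment \(I\), say in the face \(x_1=0\), and choose a segment
\(I'\subseteq I\) that is not the whole side. Add the points of \(I'+e_1\), and
remove the \(|I'|+1\) points of \(R\) with \(x_1=1\) that they cover. The other
sides are treated symmetrically or dually.
\end{enumerate}
These antichains are distinct. Indeed, the new points in \(R_{t\pm1}\) that are
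comparable with only two points of \(R\) determine the slides of \(R\). The other
new points, or the deleted points, determine the remaining choices.

Family (i) has \((u_t^2-\Gamma)/2\) members, where
\[
 \Gamma=w+\sum_i\left(\binom{s_i+1}2^2-2\binom{s_i+2}4-s_i\right)
 +2\sum_i(s_i-1)(s_{i+1}-1)
\]
is the number of ordered pairs of moves whose supports meet. The three terms
count pairs of equal deletions, the other pairs within one side, and pairs of
slides meeting at a corner. Family (ii) has
\[
 |R_{t-1}|+|R_{t+1}|-\sum_i(s_i-1)=2w+1-2\lambda
\]
members. A side with \(s\) points contributes \(\binom{s+1}4\) members to (iii)
and \(\binom{s+3}4-s-1\) members to (iv). We have \(w=\rho+\tau\) and
\begin{gather*}
 \binom{s+1}2^2-2\binom{s+2}4-s-2\binom{s+1}4-2\left(\binom{s+3}4-s-1\right)
 =2-\binom s2,\\
 \sum_i\binom{s_i}2=\chi-3\tau,\qquad
 \sum_i(s_i-1)(s_{i+1}-1)=2\rho-2\lambda+6\tau .
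\end{gather*}
The total size \(v\) of the four families therefore satisfies
\begin{equation}\label{eq:v}
 u_t^2-2v=\rho-\chi+12\tau+10\le12\tau+10 .
\end{equation}

Each of these antichains has at most \(2(\max_is_i-1)\) points outside \(R\). In
the even case, an antichain constructed from both largest levels would thus
have at most \(4\sigma_1\) points, whereas \(w-2\ge4\sigma_1+2\). So
\(N_{w-2}\ge2v\ge p^2-10\), as required.

In the odd case we also use the \(u_{\pm1}=p\) moves on each of \(R_{\pm1}\). Each
creates at most \(\sigma_1+\frac12\) new points. An antichain constructed from two
of the three levels would have at most \(3\sigma_1-\frac12\) points, whereas
\(w-2\ge3\sigma_1+\frac12\). So \eqref{eq:v} gives
\[
 2N_{w-2}\ge2v+4p\ge(p-2)^2-13+4p=p^2-9 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}(a)]
If \(\Ant_{a,b,c}\) were real-rooted, Newton's inequality would give
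\(2N_{w-2}N_w\le(1-1/w)N_{w-1}^2\). By Proposition~\ref{prop:top}, this implies
\(p^2\le10w\). But \(p\ge2w\) and \(w\ge7\).
\end{proof}

\section{Failure of log-concavity}

Let \(Q=[a]\times[b]\) with \(a,b\ge3\). For \(S\subseteq Q\), let \(\Omega(S,c)\)
be the number of strictly order-preserving maps from the induced poset \(S\) to
\([c]\). After reversing \([c]\), the antichains of \(Q\times[c]\) are the graphs of
these maps. Thus
\begin{equation}\label{eq:strict}
 N_s=\sum_{|S|=s}\Omega(S,c).
\end{equation}
Define
\[
 Q_2=Q\setminus\{(1,1),(a,b)\},\qquad Q_4=Q_2\setminus\{(1,2),(2,1)\}.
\]
Passing from \(Q_2\) to \(Q_4\) removes a whole rank, which can increase the number
of maps exponentially. The next lemma shows that omitting only three points of
\(Q\) gains at most a polynomial factor over \(Q_2\).

\begin{lemma}[Filling a hole]\label{lem:hole}
For \(v\notin S\), we have \(\Omega(S,c)\le\Omega(S\cup\{v\},c+1)\). For
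\(v\in Q_2\), we have \(\Omega(Q\setminus\{v\},c)\le(a+b)\,\Omega(Q,c)\).
\end{lemma}

\begin{proof}
Given a map \(f\), let \(\ell\) be its largest value below \(v\), or \(0\) if there
is none. Adding \(1\) to every value above \(v\) and putting \(f(v)=\ell+1\) gives
an injection. This proves the first bound.

For the second, write \(v=(i,j)\). If every upper cover of \(v\) has value at least
\(\ell+2\), put \(f(v)=\ell+1\). Otherwise a lower cover has value \(\ell\) and an
upper cover has value \(\ell+1\). No point other than \(v\) can lie between them,
so the three points are collinear. By symmetry, assume \(f(i,j-1)=\ell\) and
\(f(i,j+1)=\ell+1\).

Suppose that \(i>1\). Let \(f(i,j_0),\ldots,f(i,j-1)\) be the longest run of
consecutive integers ending at \((i,j-1)\). Decrease these values by \(1\) and put
\(f(v)=\ell\). For \(j_0\le l\le j\), the new value at \((i,l)\) is \(\ell-(j-l)\),
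while
\[
 1\le f(i-1,l)\le f(i-1,j+1)-(j+1-l)\le\ell-(j-l)-1 .
\]
The other cover relations are clearly respected, so the new map is strictly
order-preserving. If \(i=1\), use the dual operation, which increases a run
starting at \((i,j+1)\).

The original map is determined by the new one together with the far end of the
altered run, if there is one. That end lies in the row or column of \(v\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
We begin with the general range. Write \(\Omega(c)=\Omega(Q,c)\). Among any three
points of \(Q\), one lies in \(Q_2\). Filling that hole last,
Lemma~\ref{lem:hole} gives
\[
 N_{ab-3}\le\binom{ab}3(a+b)\,\Omega(c+2)\le c^7\,\Omega(c+2).
\]
Restricting a map on \(Q\) to \(Q_2\) and subtracting \(1\), or to \(Q_4\) and
subtracting \(2\), gives
\[
 N_{ab-2}\ge\frac{\Omega(c+2)}{(c+2)^2},\qquad
 N_{ab-4}\ge\frac{\Omega(c+3)}{(c+3)^4}.
\]
For \(d\ge a+b-1\), MacMahon's formula for boxed plane partitions reads
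\[
 \Omega(d)=\prod_{(i,j)\in Q}\frac{d-a-b+i+j}{i+j-1}.
\]
Hence \(\Omega(c+3)/\Omega(c+2)\ge(1+\frac1{c+2})^{ab}\ge e^{ab/(c+3)}\), and
\[
 \frac{N_{ab-2}N_{ab-4}}{N_{ab-3}^2}\ge\frac{e^{ab/(c+3)}}{(c+3)^{20}}>1 .
\]
In \((\frac12-o(1))L^3\) triples of \([L]^3\), one entry is at least the sum of the
other two. All but \(o(L^3)\) of these have every entry above \(L^{2/3}\), and so
satisfy the hypotheses after reordering.

For the explicit examples, let \(c=a+b-3\). Then \(w=ab-2\) and \(N_w=1\), and
Proposition~\ref{prop:top} gives
\begin{equation}\label{eq:second}
 N_{w-1}\le a^2+ab+b^2-3a-3b+6 .
\end{equation}
There are \(\binom{a+b}a-a-b-1\) proper ideals of \(Q\) containing \((1,2)\) and
\((2,1)\). Each gives a different strictly order-preserving map \(Q_4\to[c]\),
equal to \(i+j-3\) on the ideal and to \(i+j-2\) off it. Using also the image of
\(Q_4\) under the half-turn of \(Q\), we get
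\begin{equation}\label{eq:third}
 N_{w-2}\ge2\left(\binom{a+b}a-a-b-1\right).
\end{equation}
For \(a=b=8\), this gives \(N_{61}^2\le150^2<25706\le N_{60}N_{62}\). For \(a=5\)
and \(b=n\), the two bounds have orders \(n^2\) and \(n^5\).
\end{proof}

The Clar covering polynomial of the hexagonal flake \(O(a,b,c)\) is
\(\Ant_{a,b,c}(1+x)\); this follows from \cite{LWstrips} and \eqref{eq:strict}.
Take \((a,b,c)=(9,9,15)\), so that \(w=79\). By \eqref{eq:second} and
\eqref{eq:third}, its three leading coefficients are \(1\), at most
\(195+79=274\), and at least \(97202>274^2\). This disproves the conjecture that
Clar covering polynomials are log-concave \cite[Conjecture~4.3]{LLW}. It also
disproves \cite[Conjecture~4.4]{LLW}, on perfect matchings counted by proper
sextets, which is shown there to imply it.

\section{Two scaling limits}

\begin{proof}[Proof of Theorem~\ref{thm:roots}(b)]
Fix \(s\) and choose \(s\) independent uniform points of the box. As
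\(a\to\infty\), with probability tending to \(1\) no two share a coordinate. On
that event, sorting by the first coordinate gives two independent uniform
permutations. The points form an antichain exactly when no pair of positions is
increasing in both. Complementing one permutation identifies such pairs with the
intervals of the weak order on the symmetric group of degree \(s\). Let \(I_s\) be
the number of these intervals. Then, coefficientwise and uniformly in
\(b,c\ge a\),
\begin{equation}\label{eq:limit}
 \Ant_{a,b,c}\Bigl(\frac x{abc}\Bigr)\longrightarrow
 \Phi(x)=\sum_{s\ge0}\frac{I_s}{(s!)^3}x^s .
\end{equation}
The values \(I_0,\ldots,I_{13}\) are \cite{OEIS}
\begin{gather*}
 1,\ 1,\ 3,\ 17,\ 151,\ 1899,\ 31711,\ 672697,\ 17551323,\ 549500451,\\
 20246665349,\ 864261579999,\ 42190730051687,\ 2329965898878307 .
\end{gather*}

Given a series \(\Phi_0=1+x+\cdots\), put \(\Phi_1=\Phi_0'\) and define
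\begin{equation}\label{eq:routh}
 \beta_j=[x](\Phi_{j-1}-\Phi_j),\qquad
 \Phi_{j+1}=\frac{\Phi_{j-1}-\Phi_j}{\beta_jx}\qquad(j\ge1),
\end{equation}
for as long as \(\beta_j\ne0\). This is the expansion
\[
 \frac{\Phi_0'}{\Phi_0}=\cfrac1{1+\cfrac{\beta_1x}{1+\cfrac{\beta_2x}{1+\cdots}}} .
\]
If \(\Phi_0=\prod_i(1+y_ix)\) with all \(y_i>0\), then
\(\Phi_0'/\Phi_0=\sum_iy_i/(1+y_ix)\). By Stieltjes's theorem \cite{Wall}, the
coefficients \(\beta_j\) of such a function are positive until the fraction
terminates.

For \(\Phi_0=\Phi\), the numbers \(\beta_1,\ldots,\beta_{12}\) are rationals
determined by \eqref{eq:routh} and the integers above. To five decimal places
they are
\[
\begin{array}{c|rrrrrr}
 j&1&2&3&4&5&6\\
 \beta_j&0.25000&0.19444&0.06151&0.05491&0.03116&0.03017\\ \hline
 j&7&8&9&10&11&12\\
 \beta_j&0.02176&0.02259&0.01670&0.01337&0.00654&-0.00381
\end{array}
\]
Near \(\Phi\), these twelve numbers depend continuously on the coefficients of
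\(\Phi_0\) up to degree \(13\). Hence \(\beta_{12}<0\) for the left side of
\eqref{eq:limit} once \(a\) is large. That polynomial has positive coefficients,
so it cannot be real-rooted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}(c)]
Let \(E_s\) be the total number of linear extensions of the \(s\)-element induced
subposets of \([3]\times[3]\). This finite count, which \cite{LWsheep} reduces to
a sum over the \(42\) linear extensions of \([3]\times[3]\), gives
\[
 (E_0,\ldots,E_9)=(1,9,45,149,344,560,632,472,210,42).
\]
By \eqref{eq:strict}, \(\Ant_{3,3,c}(x/c)\to\sum_sE_sx^s/s!\) as \(c\to\infty\).
Thus the polynomials \(-60480\,\Ant_{3,3,c}(-y/c)\) converge to
\begin{multline*}
 7y^9-315y^8+5664y^7-53088y^6+282240y^5-866880y^4\\
 +1501920y^3-1360800y^2+544320y-60480 .
\end{multline*}
The limit takes strictly alternating signs at the ten points
\[
 0,\ \tfrac12,\ 1,\ 2,\ \tfrac{20}7,\ 4,\ 7,\ 8,\ 9,\ 20 .
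\]
For large \(c\), the polynomial \(\Ant_{3,3,c}\), which has degree \(9\), therefore
has nine distinct negative zeros.
\end{proof}

\section{Further questions}

Our proof of Theorem~\ref{thm:peaks} gives no explicit \(n\). What is the least
number of chains for which unimodality can fail, and is every box unimodal? Is
\(\Ant_{n,n,n}\) always log-concave? The classification of real-rooted boxes is
now reduced to the range \(3\le a<a_0\), \(c\ge a+b-2\). We do not know whether
only finitely many pairs \((a,b)\) occur there.

\end{document}
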